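\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Tb}{\mathbf{T}}
\newcommand{\musc}{\mu_{\mathrm{sc}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Scattering in quantum dots via a $2\times2$ Marchenko--Pastur equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a quantum dot with a Wigner Hamiltonian of size $M$, randomly coupled to two leads with $N=\phi M$ channels each, Erd\H{o}s, Kr\"uger and Nemish proved that the transmission eigenvalues have a limiting density and found its singularities for all $\phi\in(0,1]$. We give a short and elementary proof of their theorem. It rests on a $2\times2$ block matrix with positive real part, whose Dyson equation becomes diagonal after a change of regularization. The only probabilistic inputs are the semicircle law and the concentration of quadratic forms. The proof also gives the global law at real energies for $\phi\le1/2$, and it supplies a factor $\sqrt3/2$ missing from the stated coefficient of the $\lambda^{-2/3}$ singularity at $\phi=1$.
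\end{abstract}

\section{Introduction and results}
\label{sec:intro}

Wigner's idea of replacing a complicated Hamiltonian by a random matrix was carried over to open systems by Verbaarschot, Weidenm\"uller and Zirnbauer \cite{VWZ}, among others, and now underlies much of the theory of chaotic transport; see the reviews by Beenakker \cite{Been} and by Fyodorov and Savin \cite{FS}. In the two-terminal setting, a quantum dot with $M$ internal states is attached to two leads with $N$ channels each. One block of the scattering matrix connects the two leads, and its squared singular values $\lambda_1,\dots,\lambda_N\in[0,1]$ are the \emph{transmission eigenvalues}. Their density determines the conductance $\sum_i\lambda_i$ and the shot noise $\sum_i\lambda_i(1-\lambda_i)$. For ideal leads and $M\gg N\gg1$ it is the arcsine density $\pi^{-1}(\lambda(1-\lambda))^{-1/2}$.

Erd\H{o}s, Kr\"uger and Nemish \cite{EKN} treated general entry distributions and any ratio $\phi=N/M\le1$. They showed that the inverse square root singularities survive, except that the exponent at zero becomes $-2/3$ when $\phi=1$. Their proof uses an $8\times8$ block linearization, a global law for noncommutative rational expressions built on the theory of Kronecker random matrices \cite{AEKN}, and a solution of the matrix Dyson equation constructed from free probability. The singularities are found by inserting an ansatz into this equation and then identifying the result with the true solution. The convergence theorems for rational functions in \cite{Yin,CMMPY} offer other routes to the existence of a limit, but they do not describe its density. We know of no other proof of the full result.

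The purpose of this paper is to give a proof in which every computation is short enough to be displayed. It has three steps. First, we express a transform of the transmission eigenvalues through the inverse of a $2\times2$ block matrix with positive real part. The column-by-column argument from the Marchenko--Pastur theory then gives a fixed point equation for a $2\times2$ matrix. Second, a rank estimate shows that near the real axis the form of the regularization is irrelevant. We choose the one for which the equation is diagonal, and its two unknowns then lie in the unit disc automatically. Third, for real values of the transform variable the equations define a real plane curve. Positivity tells us which points of the curve correspond to $\lambda=0$ and $\lambda=1$, and the scalar implicit function theorem gives the singularities.

Several ingredients are borrowed. The block matrix \eqref{eq:naz} below and, up to normalization, the transform \eqref{eq:F} come from Nazarov's circuit theory \cite[Section~2]{Naz}. Related $2\times2$ Green functions are used at the physics level of rigor in \cite{BB,SS,GG}. Removing one column at a time goes back to \cite{MP,SB}. Uniqueness via the Earle--Hamilton theorem is an idea of Helton, Rashidi Far and Speicher \cite{HRS}, which is used in \cite{EKN} too. Discarding a small spectral subspace by a rank estimate is a standard device, see \cite{BS,CMMPY}.

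\subsection{Model and main theorem}

Let $H=H^*\in\CC^{M\times M}$ and $W_1,W_2\in\CC^{M\times N}$ be independent random matrices, and put $W=(W_1,W_2)$. The assumptions are those of \cite{EKN}:
\begin{itemize}
\item[(\textbf{H1})] the entries are centered, have variance $1/M$, and are independent apart from $H=H^*$;
\item[(\textbf{H2})] for each $n$, the $n$-th absolute moments of the entries of $\sqrt M H$ and $\sqrt M W$ are bounded uniformly in $M$ and in the position of the entry.
\end{itemize}
Limits of large dimension are taken along a sequence $M\to\infty$ with $N=N(M)$ and $N/M\to\phi$. We fix a coupling constant $\gamma>0$ and write $\kappa:=1/\gamma$. For $w=E+\ii\eta$ in the upper half-plane $\CC_+$, the scattering matrix is
\begin{equation}\label{eq:S}
S(w):=1-2\ii\gamma W^*(w-H+\ii\gamma WW^*)^{-1}W=1-2\gamma W^*A^{-1}W,
\end{equation}
where $A:=\eta+\ii(H-E)+\gamma WW^*$. From $A+A^*=2\eta+2\gamma WW^*$ we get $1-S^*S=4\gamma\eta\,W^*(A^*)^{-1}A^{-1}W\ge0$. The rational function $S$ is therefore bounded by one on $\CC_+$ and extends continuously to $\RR$. This defines $S(E)$, in agreement with \eqref{eq:S} whenever the inverse there exists. If $T$ is the lower left $N\times N$ block of $S(w)$, then
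\begin{equation}\label{eq:T}
\Tb:=TT^*=4\gamma^2\,W_2^*A^{-1}W_1W_1^*(A^*)^{-1}W_2,\qquad 0\le\Tb\le1 .
\end{equation}
Let $\mu_{N,w}$ be the empirical eigenvalue distribution of $\Tb$.

\begin{thm}[Global law]\label{thm:global}
For every $\phi\in(0,1]$ and $w\in\CC_+\cup\RR$, the measures $\mu_{N,w}$ converge weakly, almost surely, to a deterministic probability measure $\rho_{w,\phi}$ on $[0,1]$.
\end{thm}

The behavior at full transmission involves the threshold
\begin{equation}\label{eq:Estar}
E_*:=\frac1\gamma\Big(2\sqrt{1+2(1+2\phi)\gamma^2+(2\phi-1)^2\gamma^4}-2\gamma^2(2\phi-1)-2\Big)^{1/2}.
\end{equation}

\begin{thm}[Properties of the limiting density]\label{thm:main}\leavevmode
\begin{itemize}
\item[(i)] The map $(\phi,w)\mapsto\rho_{w,\phi}$ is weakly continuous on $(0,1]\times(\CC_+\cup\RR)$. For $E\in\RR$ and $\phi\in(0,1]$, the measure $\rho_{E,\phi}$ has a density $\rho_{E,\phi}(\lambda)$, which is bounded on compact subsets of $(0,1)$. For each $E\in\RR$, the measures $\rho_{E,\phi}$ have a weak limit $\rho_{E,0}$ as $\phi\downarrow0$.
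\item[(ii)] Let $\phi=1$. For all $E\in\RR$,
\begin{equation}\label{eq:cube}
\rho_{E,1}(\lambda)=\frac{\sqrt3}{2\pi}\sqrt[3]{\frac{1+E^2}{4\gamma^2}}\;\lambda^{-2/3}+O(\lambda^{-1/3}),\qquad\lambda\downarrow0,
\end{equation}
and for $|E|<E_*$,
\begin{equation}\label{eq:one}
\rho_{E,\phi}(\lambda)=\frac1\pi\,\frac{4\gamma\sqrt{E_*^2-E^2}}{4+\gamma^2E_*^2}\,(1-\lambda)^{-1/2}+O(1),\qquad\lambda\uparrow1 .
\end{equation}
\item[(iii)] Let $\phi\in(0,1)$. For all $E\in\RR$,
\begin{equation}\label{eq:zero}
\rho_{E,\phi}(\lambda)=\frac1\pi\,\frac{\gamma^2E^2\xi^4+(\xi^2+2\phi)^2(4+\gamma^2\xi^2)}{4\gamma\xi(\xi^2+2\phi)^2}\,\lambda^{-1/2}+O(1),\qquad\lambda\downarrow0,
\end{equation}
where $\xi$ is the only positive root of
\begin{equation}\label{eq:sextic}
\xi^6+(E^2+8\phi-4)\xi^4+4\phi(E^2+5\phi-4)\xi^2+16(\phi-1)\phi^2=0 .
\end{equation}
For $|E|<E_*$, formula \eqref{eq:one} holds again.
\item[(iv)] For $|E|<2$, the measure $\rho_{E,0}$ has the density
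\begin{equation}\label{eq:phi0}
\rho_{E,0}(\lambda)=\frac1\pi\,\frac{\gamma(1+\gamma^2)}{(1+\gamma^2)^2\lambda+\gamma^2(4-E^2)(1-\lambda)}\sqrt{\frac{4-E^2}{\lambda(1-\lambda)}},\qquad\lambda\in(0,1).
\end{equation}
For $|E|\ge2$ it is the point mass $\delta_0$.
\end{itemize}
\end{thm}

\begin{rem}
These statements contain the two main theorems of \cite{EKN}, with one correction. The prefactor in \eqref{eq:cube} is stated there as $1/\pi$ instead of $\sqrt3/(2\pi)$. This is a slip in the final Stieltjes inversion, as we explain in Section~\ref{sec:comparison}. The second fraction in \eqref{eq:one} appears there in the equivalent form $-4\xi_1/(\xi_1^2+\gamma^2E^2+4)$ with $\xi_1=-\gamma\sqrt{E_*^2-E^2}$. The global law in \cite{EKN} assumes that $\phi$ is rational, and that $\Im w>0$ if $\phi\le1/2$; we need neither restriction.
\end{rem}

Section~\ref{sec:global} contains all probabilistic arguments and proves Theorem~\ref{thm:global} for $\Im w>0$. Section~\ref{sec:real} deals with real energies, and both proofs are completed in Section~\ref{sec:end}. The three classical results that we quote, (A1)--(A3), are stated in Appendix~\ref{sec:tools}.

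\section{Proof of Theorem~\ref{thm:global} for $\Im w>0$}
\label{sec:global}

For a square matrix $Y$ put $\Re Y:=(Y+Y^*)/2$. All our bounds on inverses come from
\begin{equation}\label{eq:acc}
\Re Y\ge\delta>0\quad\Longrightarrow\quad\|Y^{-1}\|\le\delta^{-1},\qquad\Re Y^{-1}=Y^{-1}(\Re Y)(Y^{-1})^*\ge\delta\|Y\|^{-2}.
\end{equation}
For a probability measure $\mu$ on $[0,1]$ we use the analytic function
\begin{equation}\label{eq:F}
F_\mu(c):=\int\frac{c\lambda}{1-(1-c^2)\lambda}\,\mu(d\lambda),\qquad c\in\HH:=\{c\in\CC:\Re c>0\}.
\end{equation}
Its expansion in powers of $1-c^2$ near $c=1$ determines the moments of $\mu$. By compactness and the identity theorem, a sequence $\mu_n$ therefore converges weakly as soon as $F_{\mu_n}(c)$ converges for every rational $c\in(0,1)$. Conversely, $\mu_n\to\mu$ implies $F_{\mu_n}\to F_\mu$ on $\HH$.

\subsection{Linearization and the Dyson equation}

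Fix $c\in\HH$ and choose $t$ with $t^2=1-c^2$. Let
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
\[
Q_0:=\frac{1-t\sigma_1}{c},\qquad Q_1:=c+tJ,\qquad Q_2:=c-tJ=Q_1^{-1}.
\]
Each $Q_j$ is normal, has determinant one, and has its trace in $\HH$. Its eigenvalues $\zeta,1/\zeta$ have real parts of the same sign, so $\Re Q_j>0$. Write $Q_0=e^{2\beta\sigma_1}$ with $\beta\in\CC$, and set $V:=e^{\beta\sigma_1}$. Since $\sigma_3$ and $J$ anticommute with $\sigma_1$,
\begin{equation}\label{eq:V}
V^2=Q_0,\qquad V\sigma_3V=\sigma_3,\qquad VJV=J,\qquad V(1+t\sigma_1)V=c .
\end{equation}

We let a $2\times2$ matrix $B$ act on $\CC^2\otimes\CC^M$ as $B\otimes I_M$. For $\Re B>0$ define
\begin{equation}\label{eq:L}
\Lambda:=B+\ii\sigma_3\otimes H,\qquad L:=\Lambda+\gamma Q_1\otimes W_1W_1^*+\gamma Q_2\otimes W_2W_2^*,\qquad G:=L^{-1}.
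\end{equation}
Note that $\Re L\ge\Re\Lambda=\Re B$. Let $x_1,\dots,x_{2N}$ be the columns of $W$ and $X_k:=I_2\otimes x_k\in\CC^{2M\times2}$. For $c\ne1$ our observable is
\[
f_N(B):=\ell\Big(\frac1N\sum_{k>N}X_k^*GX_k\Big),\qquad\text{where}\quad\ell(Y):=-\frac{2\gamma c}{t}\,(VYV)_{12}.
\]

\begin{lem}[Linearization]\label{lem:lin}
For $w=E+\ii\eta\in\CC_+$ we have $F_{\mu_{N,w}}(c)=f_N(\eta Q_0-\ii E\sigma_3)$.
\end{lem}

\begin{proof}
For this $B$, the identities \eqref{eq:V} give $V^{-1}BV^{-1}=\eta-\ii E\sigma_3$ and $V^{-1}Q_{1,2}V^{-1}=1+t\sigma_1\pm tJ$. Hence
\begin{equation}\label{eq:naz}
V^{-1}LV^{-1}=\begin{pmatrix}A&2\gamma t\,W_1W_1^*\\2\gamma t\,W_2W_2^*&A^*\end{pmatrix}.
\end{equation}
The $(1,2)$ and $(2,2)$ blocks $U,U'$ of its inverse $VGV$ satisfy
\[
AU+2\gamma t\,W_1W_1^*U'=0,\qquad2\gamma t\,W_2W_2^*U+A^*U'=1 .
\]
Put $\Xi:=2\gamma W_2^*UW_2$. The second equation gives $U'W_2=(A^*)^{-1}W_2(1-t\Xi)$, and then the first gives $\Xi=-t\Tb(1-t\Xi)$ by \eqref{eq:T}. Thus $\Xi=-t(1-t^2\Tb)^{-1}\Tb$, and $f_N(B)=-\frac{c}{tN}\Tr\Xi=F_{\mu_{N,w}}(c)$.
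\end{proof}

Let $\musc$ be the semicircle distribution on $[-2,2]$. For $g\in\CC^{2\times2}$ with $\Re g\ge0$ set
\begin{equation}\label{eq:Phi}
\Sigma(g):=\phi\sum_{j=1}^2\big(g+\kappa Q_j^{-1}\big)^{-1},\qquad
\Phi(g):=\int\big(B+\ii x\sigma_3+\Sigma(g)\big)^{-1}\musc(dx).
\end{equation}
By \eqref{eq:acc}, the map $\Sigma$ is bounded and Lipschitz on $\{\Re g\ge0\}$, and $\Re\Sigma\ge0$ there.

\begin{lem}[Dyson equation]\label{lem:dyson}
The equation $g=\Phi(g)$ has exactly one solution with $\Re g\ge0$. This solution has $\Re g>0$, is the limit of the iterates $\Phi^n(I_2)$, and is continuous in $(\phi,B)$.
\end{lem}

\begin{proof}
By \eqref{eq:acc}, $\Phi$ maps $\{\Re g\ge0\}$ into a compact subset of $\{\Re g>0\}$, locally uniformly in $(\phi,B)$. Apply (A3) to the intersection of $\{\Re g>0\}$ with a large open ball. When the parameters converge, every limit point of the solutions solves the limiting equation, so continuity follows from uniqueness.
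\end{proof}

\subsection{Convergence to the solution of the Dyson equation}

Put $P_k:=\gamma Q_1$ for $k\le N$ and $P_k:=\gamma Q_2$ for $k>N$, so that $L=\Lambda+\sum_kX_kP_kX_k^*$. If $\Re K>0$ and $\Re P>0$, then for any $X$ of matching size
\begin{equation}\label{eq:wood}
(K+XPX^*)^{-1}XP=K^{-1}X\,(P^{-1}+X^*K^{-1}X)^{-1},
\end{equation}
because $(K+XPX^*)K^{-1}X=XP(P^{-1}+X^*K^{-1}X)$. By \eqref{eq:acc}, the last inverse in \eqref{eq:wood} has norm at most $\|(\Re P^{-1})^{-1}\|$, whatever $K$ and $X$ are.

\begin{lem}[Convergence]\label{lem:conv}
Let $\Re B>0$ and let $g$ be the solution from Lemma~\ref{lem:dyson}. Almost surely,
\[
f_N(B)\longrightarrow f(B):=\ell\big((g^{-1}+\gamma Q_2)^{-1}\big).
\]
\end{lem}

\begin{proof}
Write $\langle\,\cdot\,\rangle:=\mathrm{id}\otimes\frac1M\Tr$ for the normalized partial trace, and $g_N:=\langle G\rangle$. Then $g_N$ is bounded and $\Re g_N\ge0$. The matrix $G_k:=(L-X_kP_kX_k^*)^{-1}$ is uniformly bounded, is independent of $x_k$, and differs from $G$ by a matrix of rank at most two. Let $Z$ be a uniformly bounded sequence of $2M\times2M$ matrices depending only on $H$. By (A2), a union bound over $k$ and the Borel--Cantelli lemma,
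\[
\max_k\big\|X_k^*ZG_kX_k-\langle ZG\rangle\big\|\to0\qquad\text{almost surely.}
\]
We use this for $Z$ and for the identity in \eqref{eq:wood}, with $K=G_k^{-1}$. Uniformly in $k$, we obtain
\begin{equation}\label{eq:col}
X_k^*ZGX_kP_k=\langle ZG\rangle\,(P_k^{-1}+g_N)^{-1}+o(1).
\end{equation}
Taking traces and summing over $k$ gives
\begin{equation}\label{eq:sum}
\frac1M\Tr Z=\frac1M\Tr ZGL=\frac1M\Tr\big[ZG\,(\Lambda+\Sigma(g_N))\big]+o(1).
\end{equation}
Choose $Z=(\Lambda+\Sigma(g'))^{-1}e$, where $e$ is a $2\times2$ matrix unit and $g'$ lies in a fixed countable dense subset of $\{\Re g'\ge0\}$. By (A1), the left side of \eqref{eq:sum} tends to $\Tr e\Phi(g')$. The right side is $\Tr eg_N+O(\|g_N-g'\|)+o(1)$, with an implicit constant independent of $g'$. So, almost surely, every limit point $g_\infty$ of $g_N$ satisfies $\|\Phi(g')-g_\infty\|\le C\|g'-g_\infty\|$ for all these $g'$. Letting $g'\to g_\infty$ shows that $g_\infty$ is a fixed point of $\Phi$. Thus $g_N\to g$. Finally, \eqref{eq:col} with $Z=1$ gives $X_k^*GX_k=(g^{-1}+P_k)^{-1}+o(1)$ uniformly in $k$.
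\end{proof}

Lemmas~\ref{lem:lin} and~\ref{lem:conv}, applied to all rational $c\in(0,1)$, prove Theorem~\ref{thm:global} for $w\in\CC_+$. They also give
\begin{equation}\label{eq:Frho}
F_{\rho_{w,\phi}}(c)=f(\eta Q_0-\ii E\sigma_3),\qquad c\in\HH\setminus\{1\}.
\end{equation}
By Lemma~\ref{lem:dyson}, the measure $\rho_{w,\phi}$ is weakly continuous in $(\phi,w)\in(0,1]\times\CC_+$.

\subsection{Changing the regularization}

The next estimate will be used twice: to replace $\eta Q_0$ by the scalar $\eta$, and to reach real energies at finite $N$.

\begin{lem}[Comparison]\label{lem:comp}
Fix $E\in\RR$ and $0<\delta\le1/2$, and let $\mathcal B:=\{B:\Re B>0,\ \|B+\ii E\sigma_3\|\le\delta^3\}$. There is a constant $C$, independent of $E$, $\delta$ and $\phi$, such that almost surely
\[
\limsup_{M\to\infty}\ \sup_{B,B'\in\mathcal B}|f_N(B)-f_N(B')|\le C\delta/\phi .
\]
In particular, $|f(B)-f(B')|\le C\delta/\phi$ for $B,B'\in\mathcal B$.
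\end{lem}

\begin{proof}
Apply \eqref{eq:wood} with $K=\Lambda$, $X=(X_1,\dots,X_{2N})$ and $P=\bigoplus_kP_k$. This gives
\[
X^*GX=P^{-1}-P^{-1}RP^{-1},\qquad R:=(P^{-1}+X^*\Lambda^{-1}X)^{-1},\qquad\|R\|\le C .
\]
Primes will refer to $B'$. With $\|\cdot\|_1$ denoting the trace norm, we have
\[
|f_N(B)-f_N(B')|\le\frac CN\|R-R'\|_1,\qquad R-R'=RX^*\big((\Lambda')^{-1}-\Lambda^{-1}\big)XR' .
\]
In an eigenbasis of $H$, the matrix $\Lambda$ is the direct sum of the blocks $(B+\ii E\sigma_3)+\ii(x-E)\sigma_3$ over the eigenvalues $x$. If $|x-E|>\delta$, the inverse of such a block has norm at most $2/\delta$, and it changes by at most $(2/\delta)^2\cdot2\delta^3=8\delta$ when $B$ is replaced by $B'$. Let $n$ be the number of remaining eigenvalues. Then $(\Lambda')^{-1}-\Lambda^{-1}=\Delta_1+\Delta_2$ with $\operatorname{rank}\Delta_1\le2n$ and $\|\Delta_2\|\le8\delta$. If $\Pi$ is the orthogonal projection onto the range of $RX^*\Delta_1$, then
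\[
\|R-R'\|_1\le\|\Pi(R-R')\|_1+\|(1-\Pi)RX^*\Delta_2XR'\|_1\le C\,(n+\delta\Tr W^*W).
\]
The right side does not depend on $B,B'$. Almost surely $\limsup n/M\le\delta$ by (A1), and $\frac1N\Tr W^*W\to2$ by (A2).
\end{proof}

\section{Proof of Theorems~\ref{thm:global} and~\ref{thm:main} for real energies}
\label{sec:real}

Fix $\phi\in(0,1]$ and $E\in\RR$. Let $\rho$ be the weak limit of $\rho_{w_n,\phi_n}$ along some sequence $(\phi_n,w_n)\in(0,1]\times\CC_+$ tending to $(\phi,E)$, and write $F:=F_\rho$. Such limits exist by compactness. Lemma~\ref{lem:large} will show that there is only one.

\subsection{Reduction to two scalar equations}

\begin{lem}\label{lem:scalar}
There are analytic functions $a,b$ on $\HH$ with $0<|a|,|b|\le1$, with $\Re a,\Re b\ge0$, and with $b=\bar a$ on $(0,\infty)$, such that $D:=ab+\kappa c(a+b)+\kappa^2$ has no zeros and
\begin{equation}\label{eq:ab}
\frac1a=a-\ii E+\frac{2\phi(b+\kappa c)}D,\qquad
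\frac1b=b+\ii E+\frac{2\phi(a+\kappa c)}D,\qquad
F=\frac{\kappa(a+b)}D .
\end{equation}
\end{lem}

\begin{proof}
For $z\in\HH$ let $m(z):=\int(z+\ii x)^{-1}\musc(dx)$. Then $\Re m>0$, $m(\bar z)=\overline{m(z)}$, and $1/m=z+m$. Taking real parts in the last identity gives $|m|<1$.

Consider first $B=\eta-\ii E\sigma_3$ with $\eta>0$. If $g=\diag(a,b)$ has $\Re g\ge0$, then both matrices $g+\kappa Q_j^{-1}$ have determinant $D$, so $D\neq0$ by \eqref{eq:acc}. The off-diagonal entries of their inverses cancel in $\Sigma(g)$. Therefore
\[
\Phi(g)=\diag\Big(m\Big(\eta-\ii E+\frac{2\phi(b+\kappa c)}D\Big),\ m\Big(\eta+\ii E+\frac{2\phi(a+\kappa c)}D\Big)\Big).
\]
All iterates $\Phi^n(I_2)$ are thus diagonal. Their entries are analytic in $c$, bounded by one, and conjugate to each other for $c>0$. By Lemma~\ref{lem:dyson} and Montel's theorem, the same is true of the solution $g=\diag(a,b)$. It satisfies the first two equations in \eqref{eq:ab} with $\eta$ added to the right sides. Next, Cramer's rule and \eqref{eq:V} give
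\[
(g^{-1}+\gamma Q_2)^{-1}=\frac{\kappa^2}D\,(g+\gamma ab\,Q_1),\qquad(VgV)_{12}=-\frac{(a+b)t}{2c},\qquad(VQ_1V)_{12}=0 .
\]
Hence $f(\eta-\ii E\sigma_3)=\kappa(a+b)/D$. For fixed $c\ne1$, this differs from $F_{\rho_{E+\ii\eta,\phi}}(c)$ by $O(\eta^{1/3}/\phi)$, uniformly in $E$ and $\phi$, by \eqref{eq:Frho} and Lemma~\ref{lem:comp}.

Now apply this with the parameters $(\phi_n,w_n)$, and use Montel's theorem to pass to a subsequence along which $a$ and $b$ converge locally uniformly. The limits have nonnegative real parts, so again $D\ne0$. All right sides in \eqref{eq:ab} therefore converge to finite limits, which proves the lemma.
\end{proof}

\subsection{Useful identities}

For $c>0$ write $a=v+\ii u$ and $b=v-\ii u$, with $u\in\RR$ and $0\le v\le1$. Put
\[
r:=u^2+v^2\in(0,1],\qquad p:=\frac{2\phi}D=\frac{2\phi}{r+\kappa^2+2\kappa cv},\qquad q:=\frac1r-1-p .
\]
The definition of $q$, the imaginary and real parts of the first equation in \eqref{eq:ab}, and the definition of $p$ give, in this order,
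\begin{equation}\label{eq:real}
r(1+p+q)=1,\qquad(2+q)u=E,\qquad qv=\kappa cp,\qquad qv^2+\frac p2(r+\kappa^2)=\phi .
\end{equation}
Since $0<p\le2\phi/\kappa^2$, the third identity shows that $v>0$ and $q>0$. The formula for $F$ becomes
\begin{equation}\label{eq:h}
F=\frac1{c+h},\qquad h:=\frac{r+\kappa^2}{2\kappa v}.
\end{equation}
Finally, let $r_*$ be the only positive solution of
\begin{equation}\label{eq:rstar}
r=1-\frac{2\phi r}{r+\kappa^2},\qquad\text{that is,}\qquad r^2+(\kappa^2+2\phi-1)r-\kappa^2=0 .
\end{equation}
Comparison with \eqref{eq:Estar} gives $r_*=E_*^2/4$. The following inequality explains the threshold $E_*$.

\begin{lem}\label{lem:ineq}
For all $c>0$ we have $(1+q)v^2\ge(E_*^2-E^2)/4$.
\end{lem}

\begin{proof}
The number $(1+q)r=1-pr$ is at least $r$, and also at least $1-2\phi r/(r+\kappa^2)$. The first bound increases with $r$, the second decreases, and both equal $r_*$ at $r=r_*$. Hence $(1+q)r\ge r_*$. Now subtract $(1+q)u^2=(1+q)E^2/(2+q)^2\le E^2/4$.
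\end{proof}

\subsection{Boundedness of $F$}

\begin{lem}\label{lem:bdd}
The function $F$ is bounded on bounded subsets of $\HH$.
\end{lem}

\begin{proof}
Otherwise $D\to0$ along a sequence on which $a$, $b$ and $c$ converge. Multiply the first two equations in \eqref{eq:ab} by $aD$ and $bD$, respectively. In the limit they give $\kappa ca=\kappa cb=-ab$, and then $D=0$ reads $ab=\kappa^2$. So $ca=cb=-\kappa$ and $a=b=\pm\kappa$. As $\Re a\ge0$, we get $a=\kappa$ and $c=-1$, which contradicts $\Re c\ge0$.
\end{proof}

\subsection{Behavior of $F$ at $c=\infty$ and $c=0$}

These two points correspond to $\lambda=0$ and $\lambda=1$. We obtain the expansions for real $c$. Since they are convergent series, the identity theorem extends them to all $c\in\HH$ of sufficiently large, respectively small, modulus. Fractional powers are principal.

\begin{lem}[Expansion at infinity]\label{lem:large}
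For $c\in\HH$ of large modulus, $F=1/(c+h)$, where $h$ is a convergent series determined by $(E,\phi,\gamma)$ alone. More precisely:
\begin{itemize}
\item[(a)] if $\phi<1$, then $h$ is a power series in $1/c$ whose constant term $h_\infty$ is the second fraction in \eqref{eq:zero};
\item[(b)] if $\phi=1$, then $c^{-1/3}h$ is a power series in $c^{-2/3}$ with constant term $h_\infty=\big(\frac{1+E^2}{4\gamma^2}\big)^{1/3}$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{eq:real}, $qr=1-r-pr$ and $u=Er/(1+r-pr)$. Thus
\[
v^2=r\,\Theta(p,r),\qquad\Theta(p,r):=1-\frac{E^2r}{(1+r-pr)^2},
\]
and the last identity in \eqref{eq:real} says that $(p,r)$ lies on the curve
\begin{equation}\label{eq:curve}
\Psi(p,r):=(1-r-pr)\,\Theta(p,r)+\frac p2(r+\kappa^2)=\phi .
\end{equation}
We claim that $p\to0$ as $c\to+\infty$. If instead $p\to p_0>0$ along a sequence, then $q\ge qv=\kappa cp\to\infty$ and $r\to0$. This gives $\phi=\Psi(p_0,0)=1+\kappa^2p_0/2>1$, a contradiction.

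Both factors of $\Psi(0,r)=(1-r)\big(1-E^2r/(1+r)^2\big)$ equal one at $r=0$ and are nonincreasing on $[0,1]$. Their product vanishes at $r=1$ and has a strictly negative derivative wherever it is positive. So $\Psi(0,r)=\phi$ has exactly one root $r_\infty\in[0,1]$. This root is simple, satisfies $\Theta(0,r_\infty)>0$, and is zero exactly when $\phi=1$. It follows that $r\to r_\infty$. By the implicit function theorem, for large $c$ both $r$ and $v^2$ are given by convergent power series in $p$ that depend only on $(E,\phi,\gamma)$. The definition of $p$ relates it to $c$ through
\begin{equation}\label{eq:cp}
\frac1c=\frac{2\kappa pv}{2\phi-p(r+\kappa^2)}.
\end{equation}

\emph{Case $\phi<1$.} Here $v$ is analytic in $p$ and positive at $p=0$, so \eqref{eq:cp} can be inverted. Hence $p$, $r$, $v$ and $h$ are analytic in $1/c$. Let $\xi>0$ be the value of $2v$ at $p=0$. At this point \eqref{eq:real} gives
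\[
q=\frac{4\phi}{\xi^2},\qquad2u=\frac{E\xi^2}{\xi^2+2\phi},\qquad4r=\xi^2+\frac{E^2\xi^4}{(\xi^2+2\phi)^2}.
\]
Thus $h_\infty=(4\gamma^2r+4)/(4\gamma\xi)$ has the stated form, and $4r(1+q)=4$ becomes
\[
\xi^2+4\phi+E^2\Big(1-\frac{4\phi^2}{(\xi^2+2\phi)^2}\Big)=4 .
\]
Clearing the denominator gives \eqref{eq:sextic}. The left side is strictly increasing in $\xi>0$, so the positive root is unique.

\emph{Case $\phi=1$.} At the origin, $\partial_p\Psi=\kappa^2/2$, $\partial_r\Psi=-(1+E^2)$ and $\Theta=1$. Hence $v^2=\kappa^2p/(2(1+E^2))+O(p^2)$, so $p$ and $r$ are analytic functions of $v^2$ that vanish at $v=0$. Now \eqref{eq:cp} and \eqref{eq:h} read
\[
\frac1c=2\gamma(1+E^2)\,v^3\,\big(1+O(v^2)\big),\qquad h=\frac{1+O(v^2)}{2\gamma v},
\]
where both error terms are power series in $v^2$. Taking the cube root of the first relation and inverting shows that $v$ is an odd analytic function of $c^{-1/3}$, with leading term $(2\gamma(1+E^2)c)^{-1/3}$. The second relation then gives (b).
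\end{proof}

In particular $F$, and hence $\rho$, does not depend on the sequence $(\phi_n,w_n)$. We define $\rho_{E,\phi}:=\rho$.

\begin{lem}[Expansion at zero]\label{lem:small}
If $|E|<E_*$, then $F$ extends analytically to a neighborhood of $c=0$, and $F(0)=4\gamma\sqrt{E_*^2-E^2}/(4+\gamma^2E_*^2)$.
\end{lem}

\begin{proof}
As $c\downarrow0$ we have $qv^2\le qv=\kappa cp\to0$. By Lemma~\ref{lem:ineq}, $v$ stays away from zero, so $q\to0$. By \eqref{eq:real}, every limit point of $(p,r)$ satisfies $r=1-pr$ and $p=2\phi/(r+\kappa^2)$. In view of \eqref{eq:rstar},
\[
r\to r_*,\qquad p\to\frac{2\phi}{r_*+\kappa^2}>0,\qquad u\to\frac E2,\qquad v\to\frac12\sqrt{E_*^2-E^2}>0 .
\]
In the coordinates $(q,r)$, the last identity in \eqref{eq:real} is
\[
q\Big(r-\frac{E^2}{(2+q)^2}\Big)+\frac12\Big(\frac1r-1-q\Big)(r+\kappa^2)=\phi .
\]
At $q=0$ the $r$-derivative of the left side is $-(1+\kappa^2/r^2)/2\ne0$. So $r$, $p$ and $v$ are analytic in $q$. Since $c=qv/(\kappa p)$ has a simple zero at $q=0$, they are analytic in $c$. The claim now follows from \eqref{eq:h}.
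\end{proof}

\subsection{The limit $\phi\to0$}

\begin{lem}\label{lem:phi0}
Fix $c>0$ and let $\phi\downarrow0$. If $|E|\ge2$, then $F(c)\to0$. If $|E|<2$, then
\[
F(c)\to\frac1{c+h_0},\qquad h_0:=\frac{1+\gamma^2}{\gamma\sqrt{4-E^2}} .
\]
\end{lem}

\begin{proof}
The last identity in \eqref{eq:real} gives $p\to0$ and $qv^2\to0$, and \eqref{eq:rstar} gives $E_*\to2$. Suppose that $v\to v_0>0$ along a sequence. Then $q\to0$, $r\to1$ and $u\to E/2$, so $v_0^2=1-E^2/4$. For $|E|\ge2$ this is impossible, hence $v\to0$ and $F\to0$. For $|E|<2$, Lemma~\ref{lem:ineq} rules out zero as a limit point of $v$. Hence $v\to\frac12\sqrt{4-E^2}$ and $r\to1$, which gives $h\to h_0$.
\end{proof}

\subsection{Completion of the proofs}
\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:global} for $w=E\in\RR$]
By compactness and the uniqueness of $\rho$,
\begin{equation}\label{eq:bdry}
\rho_{w_n,\phi_n}\to\rho_{E,\phi}\qquad\text{whenever}\quad(0,1]\times\CC_+\ni(\phi_n,w_n)\to(\phi,E).
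\end{equation}
Fix a rational $c\in(0,1)$ and a small $\eta>0$. Apply Lemma~\ref{lem:comp} with $\delta^3=\eta\|Q_0\|$, $B=\eta Q_0-\ii E\sigma_3$ and $B'=\eta'Q_0-\ii E\sigma_3$, where $0<\eta'\le\eta$. The bound is uniform in $\eta'$, so we may let $\eta'\downarrow0$ at fixed $M$. Together with Lemmas~\ref{lem:lin} and~\ref{lem:conv}, this gives almost surely
\[
\limsup_{M\to\infty}\big|F_{\mu_{N,E}}(c)-F_{\rho_{E+\ii\eta,\phi}}(c)\big|\le C\eta^{1/3}/\phi .
\]
Let $\eta\downarrow0$ along a sequence and use \eqref{eq:bdry}. Almost surely $F_{\mu_{N,E}}(c)\to F_{\rho_{E,\phi}}(c)$ for all rational $c\in(0,1)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first record how a probability measure $\mu$ on $[0,1]$ is recovered from $F_\mu$. Let $\nu$ be the symmetrized image of $\mu|_{(0,1]}$ under $\lambda\mapsto y=\sqrt{(1-\lambda)/\lambda}$. Then
\[
F_\mu(c)=\int\frac{c}{c^2+y^2}\,\nu(dy)=\int\frac{\nu(dy)}{c-\ii y},\qquad\mu((0,1])=\lim_{c\to+\infty}cF_\mu(c).
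\]
In particular, $\pi^{-1}\Re F_\mu$ is the Poisson integral of $\nu$. Suppose that $F_\mu$ is bounded on bounded subsets of $\HH$ and that $cF_\mu(c)\to1$. Then $\nu$ has a locally bounded density on $\RR$, given almost everywhere by the boundary values of this Poisson integral, and $\mu(\{0\})=0$. Changing variables, we see that $\mu$ is absolutely continuous on $[0,1]$ with density
\begin{equation}\label{eq:inv}
\mu(\lambda)=\frac{\Re F_\mu(0^++\ii y)}{\pi\lambda^{3/2}(1-\lambda)^{1/2}},\qquad y=\sqrt{\frac{1-\lambda}\lambda}.
\end{equation}

\emph{Part (i).} Continuity on $(0,1]\times\CC_+$ was shown after \eqref{eq:Frho}. Continuity at real $w$ follows from \eqref{eq:bdry}. Indeed, if some terms $w_n$ of an approximating sequence are real, then \eqref{eq:bdry} allows us to move them into $\CC_+$ while changing both $w_n$ and $\rho_{w_n,\phi_n}$ by at most $1/n$, the latter in a metric for weak convergence. By Lemmas~\ref{lem:bdd} and~\ref{lem:large}, formula \eqref{eq:inv} applies to $\rho_{E,\phi}$. This gives absolute continuity, and boundedness of the density away from $0$ and $1$. The limit $\rho_{E,0}$ exists by Lemma~\ref{lem:phi0}.

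\emph{Parts (ii) and (iii).} For large $y$ we have $\Re F(\ii y)=\Re h(\ii y)/|\ii y+h(\ii y)|^2$. By Lemma~\ref{lem:large},
\[
\Re F(\ii y)=\begin{cases}h_\infty\,y^{-2}\,\big(1+O(y^{-1})\big),&\phi<1,\\[1mm]
\cos(\pi/6)\,h_\infty\,y^{-5/3}\,\big(1+O(y^{-2/3})\big),&\phi=1.\end{cases}
\]
Since $y=\lambda^{-1/2}(1+O(\lambda))$ as $\lambda\downarrow0$, formula \eqref{eq:inv} gives \eqref{eq:zero} and \eqref{eq:cube}. For $|E|<E_*$ and $\lambda\uparrow1$, Lemma~\ref{lem:small} gives $\Re F(\ii y)=F(0)+O(\sqrt{1-\lambda})$, and \eqref{eq:one} follows.

\emph{Part (iv).} By Lemma~\ref{lem:phi0}, the transform of $\rho_{E,0}$ vanishes if $|E|\ge2$, so that $\rho_{E,0}=\delta_0$. If $|E|<2$, it equals $1/(c+h_0)$, and \eqref{eq:inv} gives
\[
\rho_{E,0}(\lambda)=\frac{h_0}{\pi\,(h_0^2\lambda+1-\lambda)\sqrt{\lambda(1-\lambda)}},
\]
which is \eqref{eq:phi0}.
\end{proof}

\section{Comparison with earlier formulas}
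\label{sec:comparison}

Our constant in \eqref{eq:cube} agrees with the analysis in \cite{EKN}, although not with the formula displayed in the theorem there. In \cite[Section~2.4]{EKN} the Stieltjes transform of $\rho_{E,1}$ is found to be
\[
\sqrt[3]{\frac{1+E^2}{4\gamma^2}}\;z^{-2/3}+O(|z|^{-1/3}),\qquad z\to0,
\]
for the branch with $(-1)^{1/3}=-1$, continued through $\CC_+$. At $z=\lambda+\ii0$ with $\lambda>0$, this branch gives $z^{-2/3}=e^{2\pi\ii/3}\lambda^{-2/3}$. Stieltjes inversion therefore produces the prefactor $\sin(2\pi/3)/\pi=\sqrt3/(2\pi)$.

In terms of $\Gamma:=2/(1+h_0)\in(0,1]$, formula \eqref{eq:phi0} reads
\[
\rho_{E,0}(\lambda)=\frac{\Gamma(2-\Gamma)}{\pi\,\big(\Gamma^2+4(1-\Gamma)\lambda\big)\sqrt{\lambda(1-\lambda)}} .
\]
This is the density of Brouwer and Beenakker \cite{BB} for two leads with tunnel barriers of transparency $\Gamma$. It reduces to the arcsine density exactly when $\Gamma=1$, that is, for $E=0$ and $\gamma=1$.

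The appendix of \cite{EKN} also proves local laws and convergence rates for general rational expressions. These are separate from the two theorems above, and we neither use nor reprove them.

\appendix

\section{Classical results used in the proof}
\label{sec:tools}

\begin{itemize}
\item[(A1)] \emph{Semicircle law} \cite[Theorem~2.9]{BS}. Under (\textbf{H1}) and (\textbf{H2}), the empirical eigenvalue distribution of $H$ converges weakly, almost surely, to $\musc(dx)=\frac1{2\pi}\sqrt{(4-x^2)_+}\,dx$.

\item[(A2)] \emph{Concentration of quadratic forms} \cite[Lemma~B.26]{BS}. Let $x\in\CC^M$ have independent centered entries with variance $1/M$ and $\EE|\sqrt M x(i)|^{12}\le C_0$. There is a constant $C$, depending only on $C_0$, such that every deterministic $Y\in\CC^{M\times M}$ satisfies
\[
\EE\Big|x^*Yx-\frac1M\Tr Y\Big|^6\le C\,\|Y\|^6M^{-3}.
\]

\item[(A3)] \emph{Earle--Hamilton theorem} \cite{EH}. A holomorphic map from a bounded domain in $\CC^d$ into a compact subset of that domain has exactly one fixed point. The iterates of any point converge to it.
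\end{itemize}

\end{document}
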